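\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Db}{\mathrm{D}^{b}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}

\begin{document}

\title{Hochster's theta pairing as an Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao and Kurano proved that Hochster's theta pairing on an isolated hypersurface singularity factors through numerical equivalence, provided that the singularity can be resolved. We give a short proof which needs no resolution. Starting from a Koszul complex on a module $N$ and taking two mapping cones, we construct a perfect complex with finite length homology whose Euler characteristic against any module $M$ is $\theta^A(N,M)$. The verification is a count of lengths in two long exact sequences. Neither higher $K$-theory nor bivariant classes are used.
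\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that $(A,\m)$ is a local hypersurface whose punctured spectrum is regular, and that $M$ and $N$ are finitely generated $A$-modules. For large $n$ the length of $\Tor_n^A(N,M)$ is finite and depends only on the parity of $n$. Hochster's invariant \cite{Ho} is the difference of the two values:
$$\theta^A(N,M)=\ell(\Tor^A_{2e}(N,M))-\ell(\Tor^A_{2e-1}(N,M)),\qquad e\gg0 .$$
It extends to a symmetric bilinear form on the Grothendieck group $G_0(A)$.

The purpose of this note is to give a simple proof of the following:

\begin{thm}\label{main}
Let $A$ be an isolated hypersurface singularity and let $\alpha,\beta\in G_0(A)$. If $\alpha$ or $\beta$ is numerically equivalent to zero, then $\theta^A(\alpha,\beta)=0$.
\end{thm}

Dao and Kurano \cite[Theorem 1.1]{DK} proved this under the further hypothesis that $\spec A$ has a resolution of singularities. Numerical equivalence is meant in the sense of Kurano \cite{Ku}. A perfect complex $P$ with finite length homology defines a homomorphism $G_0(A)\to\mathbb Z$ by
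$$\chi^A(P,M)=\sum_i(-1)^i\ell\bigl(H_i(P\otimes^{\mathbf L}_AM)\bigr),$$
and a class is \emph{numerically equivalent to zero} when all these homomorphisms kill it. So it suffices to find, for each $N$, one such $P$ with $\theta^A(N,-)=\chi^A(P,-)$.

We build $P$ directly. In the singularity category, $N$ is a summand of a Koszul complex $X$ with finite length homology. We lift to the derived category the projection of $X$ that kills $N$, and call its cone $L$. In the singularity category $L$ is $N\oplus N[1]$, so by $2$-periodicity it is isomorphic to its own shift. We lift this isomorphism too. Its cone is, up to a shift, the complex $P$.

The construction also gives the sharper statement \cite[Theorem 6.1]{DK}, again with no resolution. Here the singularity need not even be isolated.

\begin{thm}\label{modules}
Let $(A,\m)$ be a local hypersurface, and let $N$ be a finitely generated module with $\pd_{A_\p}N_\p<\infty$ for all primes $\p\ne\m$. There are modules $N_1$ and $N_2$ of the same finite length, both of projective dimension $\dim A$, such that
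$$\theta^A(N,M)=\chi^A(N_1,M)-\chi^A(N_2,M)$$
for every finitely generated module $M$.
\end{thm}

Section \ref{prep} fixes notation, and Section \ref{history} discusses earlier work and the sources of our tools. Section \ref{tools} proves four short lemmas. The complex $P$ is constructed in Section \ref{construction}, and Theorems \ref{main} and \ref{modules} are deduced in Section \ref{numerical}. Section \ref{applications} gives some applications. The positivity theorem in dimension three \cite[Theorem 1.2]{DK} is a separate result, which we do not reprove.

\section{Notations and preliminaries}\label{prep}

Rings are commutative Noetherian and modules are finitely generated. A local ring is a \emph{hypersurface} if its completion has the form $Q/(f)$, with $Q$ regular local and $f\neq 0$. The notation $Q/(f)$ always refers to a ring of this form.

Let $\Db(A)$ be the bounded derived category of finitely generated $A$-modules. We index homologically, so $H_n(Y[j])=H_{n-j}(Y)$. An object is \emph{perfect} if it is isomorphic to a bounded complex of finite free modules. The \emph{singularity category} $\Dsg(A)$ is the Verdier quotient of $\Db(A)$ by the thick subcategory of perfect objects. We need only the formal properties of such a quotient (see \cite[Section 2.1]{Ne}):
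\begin{itemize}
\item $\Dsg(A)$ is triangulated, and $\Db(A)\to\Dsg(A)$ is exact and $A$-linear.
\item A morphism of $\Db(A)$ becomes invertible in $\Dsg(A)$ if and only if its cone is perfect, and $\Dsg(A)$ is the localization at these morphisms.
\item Every morphism of $\Dsg(A)$ is a fraction $gs^{-1}$, where $g$ and $s$ are morphisms of $\Db(A)$ and $s$ has perfect cone.
\end{itemize}

When a module $M$ has been fixed, we write
$$T_n(Y)=H_n(Y\otimes_A^{\mathbf L}M)\qquad (Y\in \Db(A)).$$
Thus $T_n(N)=\Tor_n^A(N,M)$ for a module $N$. We have $T_n(Y)=0$ for $n\ll0$, and also for $n\gg0$ when $Y$ is perfect. If $Y$ has finite length homology, then each $T_n(Y)$ has finite length, and we define the \emph{truncated Euler characteristic}
$$\chi_n(Y)=\sum_{i\le n}(-1)^i\ell(T_i(Y)).$$
It satisfies
\begin{equation}\label{shift}
\chi_n(Y[j])=(-1)^j\chi_{n-j}(Y),
\end{equation}
and it equals $\chi^A(Y,M)$ for $n\gg0$ if $Y$ is also perfect.

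\begin{rem}\label{high}
A morphism with perfect cone induces isomorphisms on $T_n$ for $n\gg0$. Hence $Y\mapsto (T_n(Y))_n$ is an additive functor on $\Dsg(A)$, with values in the category of sequences of modules in which morphisms are given, and compared, only for $n\gg0$. In particular, an isomorphism, a direct sum decomposition or an equality of morphisms in $\Dsg(A)$ gives one on $T_n$ for all $n\gg0$.
\end{rem}

\section{A brief history of the theorem and of the method}\label{history}

For graded hypersurfaces, Moore, Piepmeyer, Spiroff and Walker \cite{MPSW} showed that $\theta^A$ factors through cohomology. Celikbas and Walker \cite{CW} proved its invariance under algebraic equivalence. Dao and Kurano \cite{DK} then passed to numerical equivalence, and theirs is the only earlier proof of that result known to us. They first show, with spectral sequences, that $\theta^A(N,-)$ extends to a bivariant class. Next they obtain a perfect complex by comparing the Thomason--Trobaugh localization sequences \cite{TT} of $\spec A$ and of a resolution. Finally they identify the two resulting bivariant classes rationally, using Nagata's compactification and Chow's lemma.

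The other closely related work is that of Buchweitz and van Straten \cite[Section 3]{BV}, continued by Walker \cite{Wa}. They attach to a maximal Cohen--Macaulay module a class in $K_1$ of the punctured spectrum, and recover $\theta^A$ from it through a product and a boundary map. This suggests a second route to Theorem \ref{main}, through the boundary map of \cite{TT} and its compatibility with products. Our complex $P$ plays the role of that boundary, but no $K$-theory enters its construction.

The tools we use are known. Lemma \ref{period} is Eisenbud's construction of the periodicity operator \cite{Ei}. Lemma \ref{lift} is a form of Buchweitz's comparison of $\Ext$ with Tate cohomology \cite{Bu}. Koszul complexes are used to exhibit a module as a summand, in $\Dsg(A)$, of an object with finite length homology by Keller, Murfet and Van den Bergh \cite{KMV} and by Dao and Takahashi \cite{DT}. Passing from a summand $N$ to $N\oplus N[1]$ by the cone of an idempotent is a device of Thomason (see \cite{TT,Th}). Lemma \ref{tomodules} is contained in \cite[Proposition 2]{RS}, which serves the same purpose in \cite{DK}. We prove each of these in the form needed. What we believe to be new is their use in Section \ref{construction}, and in particular formula \eqref{key}.

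\section{Periodicity and truncated Euler characteristics}\label{tools}

In this section $A=Q/(f)$.

\begin{lem}\label{period}
For each $Y\in\Db(A)$ and $a\ge1$ there is a morphism $t^a\colon Y\to Y[2a]$ in $\Db(A)$ which is invertible in $\Dsg(A)$.
\end{lem}

\begin{proof}
By composing, we may assume $a=1$. Represent $Y$ by a complex $F$ of finite free $A$-modules with $F_n=0$ for $n\ll0$. Lift its terms and differentials to free $Q$-modules $\widetilde F_n$ and maps $\delta$. Then $\delta^2=f\tau$ for a map $\tau$ of degree $-2$, and $\tau\delta=\delta\tau$ because $f$ is a nonzerodivisor. Therefore
$$G_n=\widetilde F_n\oplus\widetilde F_{n-1},\qquad \partial(y,z)=(\delta y+fz,\,-\tau y-\delta z)$$
is a complex of free $Q$-modules. Reducing the first coordinate modulo $f$ gives a surjective chain map $G\to F$. Its kernel is acyclic, since a cycle in it has the form $(fy,-\delta y)=\partial(0,y)$. So $G$ has bounded homology. As $Q$ is regular, $G$ is perfect over $Q$, and hence $G\otimes_QA$ is perfect over $A$. Take $t$ to be the connecting morphism of the exact sequence
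\[0\to F[1]\to G\otimes_QA\to F\to0.\qedhere\]
\end{proof}

\begin{lem}\label{lift}
Let $\varphi\colon X\to Y$ be a morphism in $\Dsg(A)$. For $a\gg0$, the morphism $t^a\varphi\colon X\to Y[2a]$ is the image of a morphism of $\Db(A)$.
\end{lem}

\begin{proof}
Write $\varphi=gs^{-1}$, where $g\colon X'\to Y$ and $s$ lies in a triangle $C\to X'\xrightarrow{s}X\to C[1]$ with $C$ a bounded free complex. For degree reasons $\Hom_{\Db(A)}(C,Y[2a])=0$ when $a\gg0$. Then $t^ag=us$ for some $u\colon X\to Y[2a]$ in $\Db(A)$, and $u=t^a\varphi$ in $\Dsg(A)$.
\end{proof}

The next two lemmas hold over any local ring. We denote by $K(\mathbf x)$ the Koszul complex on $\mathbf x=x_1,\dots,x_c$.

\begin{lem}\label{koszul}
Let $\mathcal T$ be $\Db(A)$ or $\Dsg(A)$, and suppose that each $x_j$ acts as zero on the object $Y$ of $\mathcal T$. Then, in $\mathcal T$, the natural map $Y\to K(\mathbf x)\otimes_AY$ has a left inverse, and
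$$K(\mathbf x)\otimes_AY\cong\bigoplus_{i=0}^cY[i]^{\oplus\binom ci}.$$
\end{lem}

\begin{proof}
Put $Y_j=K(x_1,\dots,x_j)\otimes_AY$, so that $Y_j$ is the cone of $x_j$ on $Y_{j-1}$. By induction $Y_{j-1}$ is a sum of shifts of $Y$ in $\mathcal T$, so $x_j$ is zero on it. Hence the triangle splits, and $Y_j\cong Y_{j-1}\oplus Y_{j-1}[1]$.
\end{proof}

\begin{lem}\label{count}
Fix a module $M$, and let $u\colon Y\to Y'$ be a morphism in $\Db(A)$ between objects with finite length homology. Then for all $n$,
$$\chi_n(\cone u)=\chi_n(Y')-\chi_n(Y)+(-1)^n\ell(\ker T_n(u)).$$
\end{lem}

\begin{proof}
Take the alternating sum of the lengths in the exact sequence
\[0\to\ker T_n(u)\to T_n(Y)\to T_n(Y')\to T_n(\cone u)\to T_{n-1}(Y)\to\cdots,\]
which has finitely many nonzero terms.
\end{proof}

\section{Theta invariant as an Euler characteristic}\label{construction}

\begin{thm}\label{perfect}
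Let $A=Q/(f)$, and let $N$ be a module with $\pd_{A_\p}N_\p<\infty$ for all primes $\p\neq\m$. There is a perfect complex $P$ with finite length homology such that $\theta^A(N,M)=\chi^A(P,M)$ for every module $M$.
\end{thm}

\begin{proof}
We construct $P$ in three steps, none of which involves $M$, and then compute.

\smallskip
Step 1. Choose $e$ with $2e>\dim A$. By the hypothesis on $N$, the module $\Hom_{\Db(A)}(N,N[2e])=\Ext^{2e}_A(N,N)$ has finite length. Let $x_1,\dots,x_c$, with $c\ge1$, generate an $\m$-primary ideal that annihilates it. Then $x_jt^e=0$. Since $t^e$ is invertible in $\Dsg(A)$, each $x_j$ acts as zero on $N$ there. The complex $X=K(\mathbf x)\otimes_AN$ has finite length homology, and Lemma \ref{koszul} gives
\begin{equation}\label{split}
X\cong N\oplus N'\ \text{ in }\Dsg(A),\qquad\text{where }N'=\bigoplus_{i=1}^cN[i]^{\oplus\binom ci}.
\end{equation}

\smallskip
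Step 2. Let $p$ be the endomorphism $0_N\oplus1_{N'}$ of $X$ in $\Dsg(A)$. By Lemma \ref{lift} there is a morphism
$$u\colon X\to X[2a]$$
in $\Db(A)$ whose image is $t^ap$. Put $L=\cone u$. It has finite length homology, and in $\Dsg(A)$ we have $L\cong\cone p\cong N\oplus N[1]$.

\smallskip
Step 3. In $\Dsg(A)$ we have $N\cong N[2]$, and so $L\cong N[2]\oplus N[1]\cong L[1]$. Applying Lemma \ref{lift} to this isomorphism, we get an odd integer $b$ and a morphism
$$v\colon L\to L[b]$$
in $\Db(A)$ which is invertible in $\Dsg(A)$. Thus $P=(\cone v)[-1]$ is perfect, and it has finite length homology because $L$ does.

\smallskip
Now fix $M$ and write $\lambda_n=\ell(\Tor_n^A(N,M))$. For $n\gg0$ this number is finite and, by Lemma \ref{period} and Remark \ref{high}, depends only on the parity of $n$. By \eqref{split} and Remark \ref{high},
$$\ell(T_n(X))=\sum_{i=0}^c\binom ci\lambda_{n-i}=2^{c-1}(\lambda_n+\lambda_{n-1})\qquad(n\gg0),$$
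which does not depend on $n$. Hence $\chi_n(X[2a])=\chi_{n-2a}(X)=\chi_n(X)$ for $n\gg0$. Again by Remark \ref{high}, for $n\gg0$ the map $T_n(u)$ is the endomorphism $0\oplus1$ of $T_n(N)\oplus T_n(N')$ followed by an isomorphism, so its kernel has length $\lambda_n$. Lemma \ref{count}, applied to $u$, now reads
\begin{equation}\label{key}
\chi_n(L)=(-1)^n\lambda_n\qquad(n\gg0).
\end{equation}

Finally, let $n$ be large and even. Then $T_n(v)$ is bijective and $n-b$ is odd. By Lemma \ref{count} applied to $v$, together with \eqref{shift} and \eqref{key},
\begin{align*}
\chi^A(P,M)=-\chi_n(\cone v)&=\chi_n(L)-\chi_n(L[b])\\
&=\chi_n(L)+\chi_{n-b}(L)=\lambda_n-\lambda_{n-b}=\theta^A(N,M).\qedhere
\end{align*}
\end{proof}

\section{Theta invariant and numerical equivalence}\label{numerical}

Theorem \ref{perfect} already proves Theorem \ref{main} when $A=Q/(f)$. It remains to replace $P$ by modules and to descend from the completion.

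\begin{lem}\label{tomodules}
Let $A$ be a Cohen--Macaulay local ring and $P$ a perfect complex with finite length homology. Then $\chi^A(P,-)=\chi^A(N_1,-)-\chi^A(N_2,-)$ for some modules $N_1,N_2$ of finite length and finite projective dimension.
\end{lem}

\begin{proof}
The functions of the stated form make up a group, and shifting $P$ changes $\chi^A(P,-)$ at most by a sign. So we may assume that the homology of $P$ lies in degrees $0,\dots,s$, and use induction on $s$. If $s=0$, take $N_1=H_0(P)$ and $N_2=0$.

Let $s>0$. The module $\Hom_{\Db(A)}(P,P)$ has finite length, so some system of parameters $\mathbf y$ acts as zero on $P$. Let $r\colon K(\mathbf y)\otimes_AP\to P$ be the left inverse given by Lemma \ref{koszul}. An element of $H_0(P)$ is a morphism $z\colon A\to P$, and $r\circ(1\otimes z)$ extends it to $K(\mathbf y)\cong A/(\mathbf y)$. Doing this for generators of $H_0(P)$ gives a morphism $(A/(\mathbf y))^{\oplus m}\to P$ which is surjective on $H_0$. Its cone $P'$ is perfect, with finite length homology in degrees $1,\dots,s$, and
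$$\chi^A(P,-)=m\,\chi^A(A/(\mathbf y),-)+\chi^A(P',-).$$
The induction hypothesis applies to $P'[-1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modules}]
Nonmaximal primes of $\widehat A$ contract to nonmaximal primes of $A$, so by flatness $\widehat N$ satisfies the hypothesis of Theorem \ref{perfect}. That theorem and Lemma \ref{tomodules} give $\widehat A$-modules $N_1,N_2$ of finite length and finite projective dimension with
$$\theta^A(N,M)=\theta^{\widehat A}(\widehat N,\widehat M)=\chi^{\widehat A}(N_1,\widehat M)-\chi^{\widehat A}(N_2,\widehat M)$$
for all $A$-modules $M$. Each $N_i$ has finite length over $A$ and is its own completion, so $\Tor_n^A(N_i,M)\cong\Tor_n^{\widehat A}(N_i,\widehat M)$. Taking $M=A/\m$ shows that $\pd_AN_i<\infty$, and the required formula follows.

Putting $M=A$ in the formula gives $\ell(N_1)=\ell(N_2)$. We may add $A/(\mathbf y)$ to both modules, for a system of parameters $\mathbf y$, and so assume that they are nonzero. Then $\pd_AN_i=\dim A$ by the Auslander--Buchsbaum formula.
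\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By symmetry we may assume that $\beta$ is numerically equivalent to zero, and by linearity that $\alpha=[N]$. Since the singularity is isolated, Theorem \ref{modules} applies to $N$. Hence
\[\theta^A(\alpha,\beta)=\chi^A(N_1,\beta)-\chi^A(N_2,\beta)=0.\qedhere\]
\end{proof}

\section{Base change and other applications}\label{applications}

The proof of \cite[Theorem 6.1]{DK} compares theta with a perfect complex after base change, with rational coefficients. Our argument gives this comparison over the integers.

\begin{prop}
Let $A$, $N$ and $P$ be as in the proof of Theorem \ref{perfect}. Let $g\colon S\to\spec A$ be a morphism from a Noetherian scheme, $S_0$ its closed fibre, and $\mathcal F$ a coherent sheaf on $S$. Put $T_n(Y)=\mathcal H_n(\mathbf Lg^*Y\otimes^{\mathbf L}\mathcal F)$. Then for $e\gg0$,
$$[T_{2e}(N)]-[T_{2e-1}(N)]=\sum_i(-1)^i[T_i(P)]\quad\text{in }G_0(S_0).$$
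\end{prop}

\begin{proof}
By d\'evissage, $G_0(S_0)$ is the Grothendieck group of coherent sheaves on $S$ supported on $S_0$. The new functors $T_n$ take triangles to long exact sequences. They vanish on any given object for $n\ll0$, and on a perfect one for $n\gg0$. On objects with finite length homology their values are supported on $S_0$. So Remark \ref{high}, Lemma \ref{count} and the computation in Theorem \ref{perfect} hold word for word, with the class in $G_0(S_0)$ in place of the length.
\end{proof}

Two consequences drawn in \cite{DK} now follow with no appeal to a resolution. Write $\overline{G_0(A)}$ for $G_0(A)$ modulo numerical equivalence.

\begin{cor}
If $A$ is an isolated hypersurface singularity and $[A]$ spans $\overline{G_0(A)}\otimes\mathbb Q$, then $\theta^A=0$.
\end{cor}

\begin{proof}
For any module $M$, a positive multiple of $[M]$ is numerically equivalent to a multiple of $[A]$. Now use Theorem \ref{main} and $\theta^A(-,A)=0$.
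\end{proof}

The second extends the example of Dutta, Hochster and McLaughlin \cite{DHM}. Its proof is the only place where we use a result of \cite{DK}.

\begin{cor}
Let $A$ be an isolated hypersurface singularity of dimension three, and let $\p$ be a height one prime which is not principal. Then $\chi^A(E,A/\p)\ne0$ for some module $E$ of finite length and finite projective dimension.
\end{cor}

\begin{proof}
By \cite[Theorem 1.2]{DK}, over such a ring $\theta^A(I,I)>0$ for every nonfree reflexive module $I$ of rank one. As $A$ is normal, this applies to $I=\p$, so $\theta^A(A/\p,A/\p)=\theta^A(\p,\p)>0$. Hence one of the two modules that Theorem \ref{modules} attaches to $N=A/\p$ can serve as $E$.
\end{proof}

\end{document}
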